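\documentclass[12pt]{amsart}

\usepackage[left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools, booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{oq}[thm]{Question}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\SL{\mathrm{SL}_2(\mathbb{Z})}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand\Mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand\ex[1]{\mathbf{e}\left(#1\right)}

\allowdisplaybreaks

\begin{document}

\title[Congruences for $k$-rowed plane partitions]{Classification of Ramanujan-type congruences for plane partitions with a bounded number of rows}
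\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1964, Cheema and Gordon found three congruences of the shape $t_k(\ell n+\beta)\equiv0\pmod{\ell}$, where $t_k(n)$ counts the plane partitions of $n$ with at most $k$ rows. We prove that, over all $k$ and all primes $\ell$, these and the three congruences of Ramanujan are the only ones. More generally, for every $k$ and every modulus $m$ we give a finite criterion which decides whether a given arithmetic progression contains a congruence for $t_k$ modulo $m$. As applications, we prove the analog of Subbarao's conjecture for every $k$ that is not a power of $2$, and we show that $t_k$ has congruences modulo all large primes if and only if $k\leq25$ or $k\in\{27,32,49\}$.
\end{abstract}

\maketitle

\section{Introduction}

In their 1964 paper, Cheema and Gordon \cite{CG64} studied the arithmetic of $t_k(n)$, the number of plane partitions of $n$ with at most $k$ rows. By a theorem of MacMahon (see \cite[Chapter 11]{An76}),
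\begin{equation}
\label{eq:MacMahon}
\sum_{n=0}^\infty t_k(n)q^n=\prod_{n=1}^\infty\frac{1}{(1-q^n)^{\min(n,k)}}.
\end{equation}
Thus $t_1(n)$ is the partition function, and Ramanujan's congruences read
\begin{equation}
\label{eq:Ram}
t_1(5n+4)\equiv0\pmod{5},\quad t_1(7n+5)\equiv0\pmod{7},\quad t_1(11n+6)\equiv0\pmod{11}.
\end{equation}
Cheema and Gordon proved that
\begin{equation}
\label{eq:CG}
t_2(5n+3)\equiv t_2(5n+4)\equiv0\pmod{5},\qquad t_3(3n+2)\equiv0\pmod{3}.
\end{equation}
Three years later, Gandhi \cite{Ga67} found congruences of other shapes, such as $t_4(4n+3)\equiv0\pmod2$. More examples with small $k$ were given by Mizuhara, Sellers and Swisher \cite{MSS16}.

For $k=1$ there is by now a general theory. Ahlgren and Boylan \cite{AB03}, building on work of Kiming and Olsson \cite{KO92}, showed that no further congruence has the shape \eqref{eq:Ram}. Ono \cite{On00}, Ahlgren \cite{Ah00}, and Ahlgren and Ono \cite{AO01} constructed congruences on sparser progressions for every modulus prime to $6$. Radu \cite{Ra12,Ra13} showed that there are none modulo $2$ or $3$, and proved the conjecture of Ahlgren and Ono on where the others can lie. Together with \cite{On96}, this settled Subbarao's conjecture that the partition function takes both parities infinitely often in every progression.

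For $k\geq2$ the series \eqref{eq:MacMahon} is no longer a modular form. To our knowledge, the corresponding questions have remained open:
\begin{enumerate}
\item Is the list \eqref{eq:Ram}, \eqref{eq:CG} complete?
\item For which moduli does $t_k$ satisfy a congruence, and inside which progressions?
\item Does the analog of Subbarao's conjecture hold for $t_k$?
\end{enumerate}
We answer the first two questions for every $k$. We answer the third whenever $k$ is not a power of $2$; for each power of $2$ it is reduced to a finite computation.

\subsection{The complete list of Ramanujan congruences}
In our first result, both $k$ and $\ell$ are allowed to vary.

\begin{thm}
\label{thm:list}
Let $k\geq1$, let $\ell$ be a prime and let $0\leq\beta<\ell$. If
$$t_k(\ell n+\beta)\equiv0\pmod{\ell}\quad\text{for all }n\geq0,$$
then this is one of the six congruences in \eqref{eq:Ram} and \eqref{eq:CG}. Moreover, if $k\geq2$ and $\ell\nmid k$, then every congruence $t_k(\ell^\alpha n+\beta)\equiv0\pmod\ell$ with $0\leq\beta<\ell^\alpha$ is contained in one of the two congruences for $t_2$ in \eqref{eq:CG}.
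\end{thm}

The case $k=1$ is the theorem of Ahlgren and Boylan, which we quote. For the proof when $k\geq2$, see Section \ref{sec:list}.

\subsection{A criterion for arbitrary progressions and moduli}
By the \emph{progression} $B\bmod A$ we mean the set of all $n\geq0$ with $n\equiv B\pmod A$. We say that $t_k$ \emph{has a congruence modulo $m$} if it is divisible by $m$ throughout some progression. Define $p_k(n)$ and $d_k(i)$ by
\begin{equation*}
\sum_{n=0}^\infty p_k(n)q^n:=\prod_{n=1}^\infty\frac1{(1-q^n)^k},\qquad D_k(q)=\sum_id_k(i)q^i:=\prod_{j=1}^{k-1}(1-q^j)^{k-j},
\end{equation*}
and set $p_k(n)=0$ for $n<0$. Then \eqref{eq:MacMahon} says that
\begin{equation}
\label{eq:conv}
t_k(n)=\sum_id_k(i)p_k(n-i).
\end{equation}
For a prime $\ell$, define an equivalence relation on $\Z$ by
\begin{equation*}
r\sim_\ell r'\iff k-24r'=u^2(k-24r)\text{ for some }u\in\Z_\ell^\times,
\end{equation*}
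and set
\begin{equation}
\label{eq:w}
w_\ell(r):=\min\{v_\ell(p_k(n))\colon 0\leq n<k/24,\ n\sim_\ell r\}.
\end{equation}
Here $v_\ell$ is the $\ell$-adic valuation, and $v_\ell(0)=\min\emptyset=\infty$.

\begin{thm}
\label{thm:criterion}
Let $k,m,A\geq1$ and $B\in\Z$. The following are equivalent.
\begin{enumerate}
\item[(a)] The progression $B\bmod A$ contains a progression on which $t_k(n)\equiv0\pmod m$.
\item[(b)] There is an integer $\beta\equiv B\pmod A$ such that
\begin{equation}
\label{eq:criterion}
v_\ell(d_k(i))+w_\ell(\beta-i)\geq v_\ell(m)\quad\text{for all $i$ and all primes $\ell\mid m$}.
\end{equation}
\end{enumerate}
\end{thm}

Any power of $\ell$ exceeding $k$ is a period of $w_\ell$, so (b) is a finite condition. The proof has two parts. First, a congruence for the sum \eqref{eq:conv} must hold term by term. This comes from the transcendence of $q$ over the modular functions in characteristic $\ell$. Second, modular transformations permute the components of $\eta^{-k}$ within each class of $\sim_\ell$. A congruence for one component can therefore be moved to a component with a pole, where it can be tested. For $k=1$ the two directions of the second part are due to Radu \cite{Ra12,Ra13} and to Ahlgren and Ono \cite{AO01}, and we follow their methods. Extensions of those methods to other modular forms can be found in \cite{AK15,An14,Tr06}.

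\subsection{Small primes and large primes}
The criterion shows that congruences are absent when $\ell$ is small compared with the part of $k$ prime to $\ell$.

\begin{thm}
\label{thm:small}
Let $\ell$ be a prime and write $k=Nk'$, where $N=\ell^{v_\ell(k)}$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\ell\in\{2,3\}$, and either $k'>1$ or $k\leq2$;
\item[(b)] $\ell\geq5$, $\ell\mid k$ and $k'\geq\ell+3$;
\item[(c)] $\ell\geq5$, $\ell\nmid k$, $k\geq\ell-3$ and $(k,\ell)\neq(2,5)$.
\end{enumerate}
Then there is no progression on which $t_k(n)$ is eventually constant modulo $\ell$. In particular, if $k$ is not a power of $2$, then every progression contains infinitely many $n$ with $t_k(n)$ even and infinitely many $n$ with $t_k(n)$ odd.
\end{thm}

For large primes the answer is given by a splitting condition. In contrast to the case $k=1$, it usually excludes a positive proportion of them.

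\begin{thm}
\label{thm:large}
Fix $k\geq2$. A sufficiently large prime $\ell$ is the modulus of a congruence for $t_k$ if and only if
\begin{equation}
\label{eq:split}
\leg{k(k-24n)}{\ell}=1\quad\text{for all }0\leq n<k/24.
\end{equation}
In that case $t_k$ has congruences modulo every power of $\ell$. Consequently, $t_k$ has congruences modulo all sufficiently large primes if and only if $k\leq25$ or $k\in\{27,32,49\}$.
\end{thm}

\subsection{Outline and notation}
Section \ref{sec:tools} collects the published results that we use. In Section \ref{sec:transfer} we pass from $t_k$ to $p_k$. In Section \ref{sec:perm} we work out the permutation of the components of $\eta^{-k}$ and prove Theorem \ref{thm:criterion}. Theorems \ref{thm:small} and \ref{thm:large} are proved in Section \ref{sec:zeros}, and Theorem \ref{thm:list} in Section \ref{sec:list}. Section \ref{sec:questions} records two questions that we leave open.

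We write $\ex{x}=e^{2\pi ix}$ and $q=\ex{\tau}$, with $\tau$ in the upper half plane $\mathfrak H$. As usual $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$ and $\Delta=\eta^{24}$. We denote by $E_w$ the normalized Eisenstein series of weight $w$, and set $J=E_4^3/\Delta$. For a series $f=\sum_{n\geq0}a(n)q^{n-k/24}$, its \emph{components} are
\begin{equation*}
f_{A,r}:=\sum_{n\equiv r\bmod A}a(n)q^{n-k/24}.
\end{equation*}
Finally, we set
\begin{equation*}
P:=\eta^{-k}=\sum_{n=0}^\infty p_k(n)q^{n-k/24},\qquad\Phi_{A,r}:=\eta^kP_{A,r}\in\Z[[q]].
\end{equation*}

\section{Modular forms and their reductions}
\label{sec:tools}

\subsection{The eta function}
For $\gamma=\mat abcd\in\SL$ with $c>0$ we have $\eta(\gamma\tau)=\nu(\gamma)(c\tau+d)^{1/2}\eta(\tau)$, where (see \cite[Chapter 4]{Kn70})
\begin{equation}
\label{eq:nu}
\nu(\gamma)=\begin{dcases}
\leg dc\ex{\frac{(a+d-3)c-bd(c^2-1)}{24}}&\text{if }2\nmid c,\\
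\leg cd\ex{\frac{(a-2d)c-bd(c^2-1)+3d-3}{24}}&\text{if }2\mid c.
\end{dcases}
\end{equation}
The function $\eta(24\tau)$ is a modular form of weight $1/2$ on $\Gamma_1(576)$, and rational translations preserve modularity on congruence subgroups. Now $\Phi_{A,r}$ is a linear combination of the functions $(\eta(\tau)/\eta(\tau+\lambda/A))^k$ with $\lambda\in\Z$. Hence it is a modular function on some $\Gamma(N_0)$, holomorphic on $\mathfrak H$.

\subsection{Four known results}
Let $\mathcal O_\ell$ be the ring of algebraic numbers which are integral at all primes above $\ell$. The first result is the $q$-expansion principle at a prime that may divide the level. It is stated in \cite[VII, Corollaire 3.12]{DR73} for holomorphic forms (see also \cite{Ra12}), and the version below follows on multiplying by a power of $\Delta$.

\begin{thm}[Deligne--Rapoport]
\label{thm:DR}
Let $\Phi$ be a modular function on $\Gamma(N_0)$, holomorphic on $\mathfrak H$, with integer Fourier coefficients. If $\gamma\in\Gamma_0(\ell^{v_\ell(N_0)})$, then the Fourier coefficients of $\Phi(\gamma\tau)$ lie in $\mathcal O_\ell$.
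\end{thm}

The second is the analog in characteristic $\ell$ of the Mahler--Manin conjecture \cite{Vo96}.

\begin{thm}[Voloch]
\label{thm:Voloch}
Let $\overline J\in\F_\ell((q))$ be the reduction of $J$. Then $q$ is transcendental over $\F_\ell(\overline J)$.
\end{thm}

The third is the source of all the congruences that we construct.

\begin{thm}[Serre, Ahlgren--Ono]
\label{thm:Serre}
Let $g=\sum a(n)q^n$ be a cusp form on $\Gamma_1(4N_0)$ with integer coefficients and of weight $\kappa\in\frac12\Z$, $\kappa\geq\frac52$. Let $m\geq1$. Then there are infinitely many primes $Q$ such that $m\mid a(n)$ whenever $v_Q(n)=3$.
\end{thm}

Indeed, for infinitely many primes $Q\equiv-1\pmod{4mN_0}$, the form $g$ is annihilated modulo $m$ by $T(Q)$ if $\kappa\in\Z$ \cite[6.4]{Se76}, and by $T(Q^2)$ if $\kappa\notin\Z$ \cite[Lemma 3.1]{AO01}. The statement follows from the action of these operators on coefficients.

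The last result \cite[Theorem 1]{KO92} is needed only in Section \ref{sec:list}.

\begin{thm}[Kiming--Olsson]
\label{thm:KO}
Let $\ell\geq5$ be a prime and let $1\leq k\leq\ell-4$. If $p_k(n)\equiv0\pmod\ell$ for all $n\equiv r\pmod\ell$, then $24r\equiv k\pmod\ell$.
\end{thm}

\section{From $t_k$ to $p_k$}
\label{sec:transfer}

In this section we show that the terms of \eqref{eq:conv} cannot cancel one another along a progression. Put $x=q^{1/24}$. For a prime $\ell$, let $K_\ell$ be the field of all elements of $\F_\ell((x))$ which are algebraic over $\F_\ell(\overline J)$. By Theorem \ref{thm:Voloch}, $x$ is transcendental over $K_\ell$.

\begin{lemm}
\label{lemm:algebraic}
Let $\rho\in\Q$ be such that $\rho P_{A,r}$ has integer coefficients. Then the reduction of $\rho P_{A,r}$ modulo $\ell$ lies in $K_\ell$.
\end{lemm}
\begin{proof}
Let $\Phi$ be a modular function with $\ell$-integral rational coefficients. There is a nonzero polynomial $R$ with $R(J,\Phi)=0$. Its coefficients solve a linear system over $\Q$, so we may take them to be coprime integers. The reduction of $R$ is then nonzero. Since $\overline J$ is transcendental over $\F_\ell$, it follows that $\overline\Phi\in K_\ell$.

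Let $w=\ell-1$ if $\ell\geq5$ and $w=4$ otherwise, so that $E_w\equiv1\pmod\ell$. Taking $\Phi=E_w^{12}/\Delta^w$, we find that $\overline\eta\in K_\ell$. Taking $\Phi=\rho\Phi_{A,r}$ and dividing by $\overline\eta^{\,k}$, we obtain the lemma.
\end{proof}

\begin{prop}
\label{prop:transfer}
Let $t\in\Z$ and suppose that $t_k(n)\equiv t\pmod m$ on the progression $B\bmod A$. Then $m\mid t$, and for every $i$ we have
\begin{equation*}
d_k(i)p_k(n)\equiv0\pmod m\quad\text{for all }n\equiv B-i\pmod A.
\end{equation*}
\end{prop}
\begin{proof}
We may assume that $m=\ell^j$ and $0\leq B<A$. By \eqref{eq:conv}, the hypothesis means that
\begin{equation}
\label{eq:hyp}
\sum_ix^{24i}\cdot d_k(i)P_{A,B-i}\equiv\frac{t\,x^{24B-k}}{1-x^{24A}}\pmod{\ell^j}.
\end{equation}
Let $v$ be the least $\ell$-adic valuation among $t$ and the coefficients of all the series $d_k(i)P_{A,B-i}$. Assume that $v<j$. Divide \eqref{eq:hyp} by $\ell^v$ and reduce modulo $\ell$. By Lemma \ref{lemm:algebraic} we get
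\begin{equation*}
\sum_iy_ix^{24i}=\frac{y\,x^{24B-k}}{1-x^{24A}},\qquad y_i\in K_\ell,\ y\in\F_\ell,
\end{equation*}
where $y$ and the finitely many $y_i$ are not all zero. This is an identity in the rational function field $K_\ell(x)$. The left-hand side has no pole at $x=1$, so $y=0$. Hence every $y_i$ is zero as well, a contradiction. Therefore $v\geq j$.
\end{proof}

\section{Permutations of the components of $\eta^{-k}$}
\label{sec:perm}

In the first three subsections $\ell$ is a fixed prime, $L$ denotes a power of $\ell$, and we write $\sim$ for $\sim_\ell$.

\subsection{The transformation law}
If $\ell\nmid a$, then $a^2\equiv1\pmod{24\Z_\ell}$. Hence for each $r\in\Z$ there is a unique residue class $a*r$ modulo $L$ such that
\begin{equation}
\label{eq:star}
24(a*r)-k\equiv a^2(24r-k)\pmod{24L\Z_\ell}.
\end{equation}
Since $1+24\ell\Z_\ell$ consists of squares, we have the following implication:
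\begin{equation}
\label{eq:sameclass}
v_\ell(L)>v_\ell(24r-k)\text{ and }n\equiv a*r\pmod L\quad\Longrightarrow\quad n\sim r.
\end{equation}

\begin{lemm}
\label{lemm:perm}
Let $E$ be a modular form of weight $w$ on $\SL$, and set $f=\eta^{-k}E$ and $\kappa=w-k/2$. Let $\gamma=\mat abcd\in\SL$ with $c>0$ and $\ell^3L^2\mid c$. Then
\begin{equation*}
f_{L,r}(\gamma\tau)=\nu(\gamma)^{-k}(c\tau+d)^\kappa f_{L,a*r}(\tau).
\end{equation*}
In particular, $\Phi_{L,r}(\gamma\tau)=\Phi_{L,a*r}(\tau)$.
\end{lemm}
\begin{proof}
Let $\delta$ be the largest divisor of $24$ prime to $\ell$. Then
\begin{equation}
\label{eq:project}
f_{L,r}(\tau)=\frac1L\sum_{\mu=0}^{L-1}\ex{-\frac{\delta\mu}{L}\left(r-\frac k{24}\right)}f\left(\tau+\frac{\delta\mu}L\right).
\end{equation}
For $y=\delta\mu/L$ we have
\begin{equation*}
\Mat1y01\gamma=\gamma_y\Mat1{d^2y}01,\qquad\gamma_y=\Mat{a+cy}{b-bcdy-cd^2y^2}{c}{d-cd^2y}.
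\end{equation*}
Both $cy$ and $cy^2$ lie in $24\Z$, so $\gamma_y\in\SL$ and $\gamma_y\equiv\gamma\pmod{24}$. Thus the exponential factor in \eqref{eq:nu} is the same for $\gamma_y$ and $\gamma$. For fixed $c>0$, the quadratic symbol in \eqref{eq:nu} depends only on $d$ modulo $8$ and modulo the odd primes dividing $c$. All these numbers divide $cy$. Hence $\nu(\gamma_y)=\nu(\gamma)$, and
\begin{equation*}
f(\gamma\tau+y)=\nu(\gamma)^{-k}(c\tau+d)^\kappa f(\tau+d^2y).
\end{equation*}
Insert this into \eqref{eq:project}. The term of $f$ with exponent $n-k/24$ then appears with the factor
\begin{equation*}
\frac1L\sum_{\mu=0}^{L-1}\ex{\frac{\mu z_n}L},\qquad z_n=\frac{\delta}{24}\left(d^2(24n-k)-(24r-k)\right).
\end{equation*}
Here $z_n\in\Z$ because $24\mid\delta(d^2-1)$. So the factor is $1$ if $L\mid z_n$ and $0$ otherwise. Since $ad\equiv1\pmod{24L\Z_\ell}$, the condition $L\mid z_n$ is equivalent to $n\equiv a*r\pmod L$.
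\end{proof}

\subsection{Poles obstruct congruences}

\begin{prop}
\label{prop:necessary}
If $p_k(n)\equiv0\pmod{\ell^j}$ for all $n\equiv r\pmod A$, then $j\leq w_\ell(r)$.
\end{prop}
\begin{proof}
Assume that $j>w_\ell(r)$. Let $n_0\geq0$ be minimal subject to $n_0\sim r$ and $\ell^j\nmid p_k(n_0)$. By \eqref{eq:w} we have $n_0<k/24$. In particular $24r\neq k$, and
$$24n_0-k=u^2(24r-k)\quad\text{for some }u\in\Z_\ell^\times.$$
Write $A=LM$ with $\ell\nmid M$. After multiplying $A$ by a power of $\ell$, we may assume that $v_\ell(L)>v_\ell(24r-k)$.

Let $N_0$ be a level of $\Phi_{A,r}$, and let $C$ be a power of $\ell$ divisible by $\ell^3L^2$ and by $\ell^{v_\ell(N_0)}$. Choose $a\in\Z$ with $a\equiv Mu\pmod C$ and $a\equiv1\pmod M$. Put $c=CM$ and complete these entries to $\gamma=\mat abcd\in\SL$. Set
$$G(\tau):=(c\tau+d)^{k/2}P_{A,r}(\gamma\tau)=\nu(\gamma)^{-k}\eta(\tau)^{-k}\Phi_{A,r}(\gamma\tau).$$
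Theorem \ref{thm:DR}, applied to $\ell^{-j}\Phi_{A,r}$, shows that all coefficients of $G$ lie in $\ell^j\mathcal O_\ell$.

We now compute $G$ from the identity
\begin{equation*}
P_{A,r}(\tau)=\frac1M\sum_{\lambda=0}^{M-1}\ex{-\frac\lambda M\left(r-\frac k{24}\right)}P_{L,r}\left(\tau+\frac\lambda M\right).
\end{equation*}
The first column of $\mat1{\lambda/M}01\gamma$ has entries $a+\lambda C$ and $CM$. Their greatest common divisor is $g_\lambda=\gcd(a+\lambda C,M)$. Hence
\begin{equation*}
\Mat1{\lambda/M}01\gamma=\Mat{a_\lambda}{*}{CM/g_\lambda}{*}\Mat{g_\lambda}{y_\lambda}{0}{1/g_\lambda},\qquad a_\lambda=\frac{a+\lambda C}{g_\lambda},
\end{equation*}
where the first factor on the right lies in $\SL$ and $y_\lambda\in\Q$. Lemma \ref{lemm:perm} applies to this factor and gives
\begin{equation}
\label{eq:G}
G(\tau)=\frac1M\sum_{\lambda=0}^{M-1}\varepsilon_\lambda\,g_\lambda^{-k/2}P_{L,a_\lambda*r}(g_\lambda^2\tau+g_\lambda y_\lambda)
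\end{equation}
with roots of unity $\varepsilon_\lambda$. The numbers $\varepsilon_\lambda g_\lambda^{-k/2}/M$ are units of $\mathcal O_\ell$.

Consider the coefficient of $q^{M^2(n_0-k/24)}$ in \eqref{eq:G}. Exactly one $\lambda$ has $g_\lambda=M$. For it, $a_\lambda\equiv u\pmod C$, and so $a_\lambda*r\equiv n_0\pmod L$. This $\lambda$ contributes a unit times $p_k(n_0)$. Any other $\lambda$ contributes either zero or a unit times $p_k(n)$, where
$$n\equiv a_\lambda*r\pmod L,\qquad g_\lambda^2(n-k/24)=M^2(n_0-k/24).$$
Since $g_\lambda<M$ and $n_0<k/24$, we have $n<n_0$. Also $n\sim r$ by \eqref{eq:sameclass}. The minimality of $n_0$ gives $\ell^j\mid p_k(n)$. It follows that $p_k(n_0)\in\ell^j\mathcal O_\ell$, which is a contradiction.
\end{proof}

\subsection{Congruences in the absence of poles}

\begin{prop}
\label{prop:sufficient}
Suppose that $24r\neq k$, $v_\ell(L)>v_\ell(24r-k)$ and $1\leq j\leq w_\ell(r)$. Then there are infinitely many primes $Q$ such that
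\begin{equation*}
p_k(n)\equiv0\pmod{\ell^j}\quad\text{whenever }n\equiv r\pmod L\text{ and }v_Q(24n-k)=3.
\end{equation*}
\end{prop}
\begin{proof}
Take a suitable power of $E_{\ell-1}$ (of $E_4$ if $\ell\leq3$) and clear denominators by an integer congruent to $1$ modulo $\ell^j$. This gives a modular form $E\equiv1\pmod{\ell^j}$ on $\SL$ with integer coefficients, whose weight $w$ satisfies $12\mid w$ and $w>k/2$. Write
$$f=\eta^{-k}E=\sum_{n\geq0}a(n)q^{n-k/24},\qquad a(n)\equiv p_k(n)\pmod{\ell^j}.$$
If $0\leq n<k/24$ and $n\sim r$, then $\ell^j\mid a(n)$ by hypothesis. Run through these $n$ in increasing order, each time subtracting $a(n)\Delta^nE_4^{w/4-3n}$ from $E$. This preserves the congruence $E\equiv1\pmod{\ell^j}$. At the end, $a(n)=0$ for every $n\leq k/24$ with $n\sim r$. (The value $n=k/24$ does not occur, since $24r\neq k$.)

Put $C=\ell^3L^2$. By \eqref{eq:sameclass}, every series $f_{L,a*r}$ has only positive exponents. Lemma \ref{lemm:perm} therefore shows that $f_{L,r}$ vanishes at every cusp $a/c$ with $C\mid c$. The eta-quotient
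$$U(\tau)=\frac{\eta(\tau)^C}{\eta(C\tau)}\equiv1\pmod\ell$$
has at the cusp $a/c$ an order equal to a positive multiple of $C^2-\gcd(c,C)^2$. So it is holomorphic at all cusps and vanishes at those with $C\nmid c$. If $s$ is a sufficiently large multiple of $24\ell^j$, then
$$g(\tau)=f_{L,r}(24\tau)U(24\tau)^s$$
is a cusp form of weight at least $5/2$ on some $\Gamma_1(4N_0)$. It has integer coefficients and satisfies
$$g\equiv\sum_{n\equiv r\bmod L}p_k(n)q^{24n-k}\pmod{\ell^j}.$$
The proposition now follows from Theorem \ref{thm:Serre}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\begin{proof}
Assume (a), and let $\beta\bmod A'$ be a progression inside $B\bmod A$ on which $m\mid t_k(n)$. Fix $i$ and a prime $\ell\mid m$, and put $j=v_\ell(m)-v_\ell(d_k(i))$. If $j\leq0$, then \eqref{eq:criterion} is clear. Otherwise Proposition \ref{prop:transfer} shows that $\ell^j\mid p_k(n)$ for all $n\equiv\beta-i\pmod{A'}$. Proposition \ref{prop:necessary} then gives $j\leq w_\ell(\beta-i)$, which is \eqref{eq:criterion}.

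Assume (b). Each $w_\ell$ is periodic, so we may add to $\beta$ a large common multiple of $A$ and the periods. We may thus assume that $24(\beta-i)\neq k$ for $0\leq i\leq\deg D_k$. For each $\ell\mid m$, choose a power $L_\ell$ of $\ell$ which divides none of these numbers $24(\beta-i)-k$.

Consider the finitely many pairs $(\ell,i)$ with $\ell\mid m$ and $j=v_\ell(m)-v_\ell(d_k(i))\geq1$. For each of them, apply Proposition \ref{prop:sufficient} with $r=\beta-i$ and $L=L_\ell$ to get a prime $Q_{\ell,i}$. We can take these primes distinct and not dividing $6mA$. By the Chinese remainder theorem, the conditions
\begin{equation*}
n\equiv\beta\pmod{A\textstyle\prod_{\ell\mid m}L_\ell},\qquad24(n-i)-k\equiv Q_{\ell,i}^3\pmod{Q_{\ell,i}^4}
\end{equation*}
define a progression inside $B\bmod A$. On it, every term of \eqref{eq:conv} is divisible by $m$.
\end{proof}

\section{Existence and nonexistence of congruences}
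\label{sec:zeros}

Write $k=Nk'$ with $N=\ell^{v_\ell(k)}$. Since $p_k(0)=1$, we have $w_\ell(r)=0$ whenever $r\sim_\ell0$. If $k\leq24$, then $w_\ell(r)=\infty$ for all other $r$. The condition $r\sim_\ell0$ says that $1-24r/k$ is the square of an $\ell$-adic unit, that is,
\begin{equation}
\label{eq:simzero}
r\sim_\ell0\iff\begin{dcases}
N\mid r&\text{if }\ell\in\{2,3\},\\
N\mid r\text{ and }\leg{k'(k'-24r/N)}{\ell}=1&\text{if }\ell\geq5.
\end{dcases}
\end{equation}

\begin{examp}
\label{examp:234}
We have $D_2=1-q$, $D_3=1-2q+2q^3-q^4$ and
\begin{equation}
\label{eq:D4}
D_4=1-3q+q^2+4q^3-2q^4-2q^5-2q^6+4q^7+q^8-3q^9+q^{10}.
\end{equation}
Let $k=2$. For $\ell\geq5$ there are $(\ell+1)/2$ classes $r$ modulo $\ell$ with $r\not\sim_\ell0$, so two of them are consecutive. For $\ell\leq3$ there are no two consecutive such $r$. By Theorem \ref{thm:criterion}, $t_2$ has a congruence modulo $m$ if and only if $\gcd(m,6)=1$.

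For $k=3$, the theorem gives congruences modulo all powers of $3$ inside $2\bmod3$, and modulo all powers of $11$ inside $7\bmod11$. For $k=4$, it gives a congruence modulo $4$ inside Gandhi's progression $3\bmod4$, and shows that $t_4$ has no congruence modulo $8$.
\end{examp}

\subsection{Zeros of $D_k$ modulo $\ell$}
To use the criterion for all $k$ at once, we need to know which residue classes are met by the set
$$S:=\{i\colon\ell\nmid d_k(i)\}.$$
We read this off from the multiplicities of the zeros of $D_k$, by a variant of the classical fact that a polynomial with a nonzero root of high multiplicity has many terms.

\begin{lemm}
\label{lemm:mult}
Let $L\geq1$ be a power of $\ell$ and let $0\leq s<\ell$. Suppose that $F\in\overline\F_\ell[q]$ vanishes to order exactly $L-1+Ls$ at some $\zeta\neq0$. Then for every $\beta\in\Z$, the exponents occurring in $F$ that are congruent to $\beta$ modulo $L$ occupy at least $s+1$ classes modulo $L\ell$.
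\end{lemm}
\begin{proof}
After multiplying $F$ by a power of $q$, we may assume that $\beta=L-1$. Write $F=\sum F_nq^n$ and put $G=\sum F_{Ln+L-1}q^n$. Let $\partial$ be the Hasse derivative of order $L-1$. For every $z\in\overline\F_\ell$ it satisfies
$$\partial(q-z)^n=\binom n{L-1}(q-z)^{n-L+1}.$$
By Lucas' theorem, the binomial coefficient is $1$ in $\F_\ell$ if $n\equiv-1\pmod L$, and $0$ otherwise. Taking $z=0$, we see that $\partial F=G(q^L)$. Taking $z=\zeta$, we see that $\partial F$ has order $Ls$ at $\zeta$. Hence $G$ has order $s$ at $\zeta^L$.

Let $R\subseteq\F_\ell$ be the set of classes of the exponents of $G$. Then $\prod_{\rho\in R}(q\frac d{dq}-\rho)$ annihilates $G$. Each factor lowers the order at $\zeta^L$ by exactly one, as long as that order is prime to $\ell$. If $|R|\leq s$, the result would have order $s-|R|$ and would be nonzero. Therefore $|R|\geq s+1$.
\end{proof}

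For $\ell\nmid h$, let $e(h)$ be the order of $D_k$ at a primitive $h$-th root of unity in $\overline\F_\ell$. The product defining $D_k$ gives
\begin{equation}
\label{eq:orders}
e(h)=\begin{dcases}
k-h&\text{if }k/2\leq h\leq k,\\
2k-3h&\text{if }k/3\leq h\leq k/2\text{ and }\ell\neq2.
\end{dcases}
\end{equation}

\subsection{Proof of Theorem \ref{thm:small}}

\begin{proof}
If $t_k$ is eventually constant modulo $\ell$ on a progression, then it is constant on a smaller progression. By Proposition \ref{prop:transfer} the constant is zero. In view of Theorem \ref{thm:criterion}, it therefore suffices to prove that
\begin{equation}
\label{eq:goal}
\text{for every $\beta\in\Z$ there is an $i\in S$ with $\beta-i\sim_\ell0$.}
\end{equation}

\textbf{Case (a).} By \eqref{eq:simzero}, we need $S$ to meet every class modulo $N$. This is clear if $N=1$. Otherwise put $h=k-N+1$. Then $\ell\nmid h$, and the hypothesis gives $h\geq k/2$. So $e(h)=N-1$, and we apply Lemma \ref{lemm:mult} with $L=N$ and $s=0$.

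\textbf{Case (b).} Among the $\ell$ classes modulo $N\ell$ that consist of multiples of $N$, exactly $(\ell-1)/2$ satisfy \eqref{eq:simzero}. So \eqref{eq:goal} follows from Lemma \ref{lemm:mult} with $L=N$, once we find $h$ prime to $\ell$ such that
\begin{equation}
\label{eq:wanted}
e(h)=N-1+Ns\quad\text{with }(\ell+1)/2\leq s<\ell.
\end{equation}
Take $s=(\ell+1)/2$ and $h=k+1-N(\ell+3)/2$. Then $h\equiv1\pmod\ell$, and $h>k/2$ because $k'\geq\ell+3$. Thus \eqref{eq:orders} gives \eqref{eq:wanted}.

\textbf{Case (c).} Again it suffices to satisfy \eqref{eq:wanted}, now with $N=1$. If $k\geq\ell+3$, choose $s\in\{(\ell+1)/2,(\ell+3)/2\}$ so that $h=k-s$ is prime to $\ell$. For the other values of $k$ we use Table \ref{table:h}. In each of its columns $1\leq h<\ell$ and $e(h)<\ell$, and $e(h)$ is computed from \eqref{eq:orders}.

\begin{table}[ht]
\caption{Choice of $h$ when $k$ is close to $\ell$}
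\label{table:h}
\begin{tabular}{lccccc}
\toprule
$k$&$\ell+2$&$\ell+1$&$\ell-1$&$\ell-2$&$\ell-3$\\
\midrule
$h$&$(\ell+3)/2$&$(\ell+1)/2$&$(\ell-3)/2$&$(\ell-3)/2$&$(\ell-5)/2$\\
$e(h)$&$(\ell+1)/2$&$(\ell+1)/2$&$(\ell+5)/2$&$(\ell+1)/2$&$(\ell+3)/2$\\
valid for&$\ell\geq5$&$\ell\geq5$&$\ell\geq7$&$\ell\geq5$&$\ell\geq11$\\
\bottomrule
\end{tabular}
\end{table}

Apart from the excluded pair $(k,\ell)=(2,5)$, this leaves $(4,5)$ and $(4,7)$. For these, \eqref{eq:D4} gives $S=\{0,1,\dots,10\}$, and \eqref{eq:goal} is clear.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

\begin{proof}
Let $\ell>\max(3,k,\deg D_k)$ be a prime dividing none of the $p_k(n)$ with $0\leq n<k/24$. Then $w_\ell(r)=0$ if $\leg{k-24r}{\ell}=\leg{k-24n}{\ell}$ for one of these $n$, and $w_\ell(r)=\infty$ otherwise. Moreover $0,1\in S$, since $d_k(0)=1$ and $d_k(1)=1-k$.

If \eqref{eq:split} fails, then both signs occur among the symbols $\leg{k-24n}\ell$. So $w_\ell(r)=0$ unless $24r\equiv k\pmod\ell$. The latter cannot hold for both $r=\beta$ and $r=\beta-1$. By Theorem \ref{thm:criterion}, there is no congruence modulo $\ell$.

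Suppose that \eqref{eq:split} holds, and put $s=1+\deg D_k$. By Weil's bound \cite[Theorem 5.41]{LN97}, the number of $\beta$ modulo $\ell$ such that
$$\leg{k(k-24(\beta-i))}{\ell}=-1\quad\text{for all }0\leq i<s$$
is $2^{-s}\ell+O_k(\sqrt\ell)$. This is positive for large $\ell$. For such a $\beta$ we have $w_\ell(\beta-i)=\infty$ for $0\leq i<s$, so \eqref{eq:criterion} holds for every power $m$ of $\ell$.

Finally, \eqref{eq:split} holds for all large $\ell$ if and only if $k(k-24n)$ is a perfect square for all $0\leq n<k/24$. This is true if $k\leq24$. If $k>24$, the case $n=1$ requires $(k-12)^2-144$ to be a positive square. Then $k-12\in\{13,15,20,37\}$, that is, $k\in\{25,27,32,49\}$. The only further condition is the one with $k=49$ and $n=2$, and it is satisfied.
\end{proof}

\begin{rema}
Let $2^{\rho_k}$ be the order of the subgroup of $\Q^\times/(\Q^\times)^2$ generated by the numbers $k(k-24n)$ with $0\leq n<k/24$. By Theorem \ref{thm:large}, the primes modulo which $t_k$ has a congruence have density $2^{-\rho_k}$.
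\end{rema}

\section{Ramanujan congruences for $t_k$}
\label{sec:list}

In this section we prove Theorem \ref{thm:list}. The primes dividing $k$ require one more fact about $D_k$.

\begin{lemm}
\label{lemm:allclasses}
If $\ell\geq5$ and $\ell\mid k$, then $S$ meets every class modulo $\ell$.
\end{lemm}
\begin{proof}
We use \eqref{eq:orders} and Lemma \ref{lemm:mult} with $L=1$. If $k\geq2\ell$, then $e(k-\ell+1)=\ell-1$. If $k=\ell\equiv2\pmod3$, then $e((\ell+1)/3)=\ell-1$. In both cases we are done.

Let $k=\ell\equiv1\pmod3$. Then $e((\ell+2)/3)=\ell-2$, so $S$ misses at most one class. The degree $(\ell^3-\ell)/6$ of $D_\ell$ is divisible by $\ell$, and $q^{\deg D_\ell}D_\ell(1/q)=\pm D_\ell(q)$. Hence the set of missing classes is stable under negation. A missing class must therefore be $0$, but $0\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
By \cite[Theorem 1]{AB03} we may assume that $k\geq2$.

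\textbf{The case $\ell\nmid k$.} We prove both assertions together. Suppose that $\ell\mid t_k(n)$ on the progression $\beta\bmod L$, where $L\geq\ell$ is a power of $\ell$. By Theorem \ref{thm:small} we have $\ell\geq5$, and either $(k,\ell)=(2,5)$ or $k\leq\ell-4$. In both situations $0,1\in S$. Proposition \ref{prop:transfer} then gives
\begin{equation}
\label{eq:two}
P_{L,\beta}\equiv P_{L,\beta-1}\equiv0\pmod\ell.
\end{equation}

If $(k,\ell)=(2,5)$, then $r\sim_50$ for $r\equiv0,1\pmod5$ by \eqref{eq:simzero}. So \eqref{eq:two} and Proposition \ref{prop:necessary} force $\beta\equiv3$ or $4\pmod5$, as claimed.

If $k\leq\ell-4$, choose $r\in\{\beta,\beta-1\}$ with $24r\not\equiv k\pmod\ell$. Let $r'\equiv r\pmod\ell$. The quotient $(24r'-k)/(24r-k)$ lies in $1+\ell\Z_\ell$ and hence is a square. Thus $r'\equiv a*r\pmod L$ for some $a$ prime to $\ell$. Take $\gamma=\mat abcd\in\SL$, where $c$ is a large power of $\ell$. By Lemma \ref{lemm:perm} we have $\Phi_{L,r'}(\tau)=\Phi_{L,r}(\gamma\tau)$. Theorem \ref{thm:DR}, applied to $\Phi_{L,r}/\ell$, gives $P_{L,r'}\equiv0\pmod\ell$. Therefore $\ell\mid p_k(n)$ for all $n\equiv r\pmod\ell$, which contradicts Theorem \ref{thm:KO}.

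\textbf{The case $\ell\mid k$.} Suppose that $\ell\mid t_k(n)$ on the progression $\beta\bmod\ell$. If $\ell\geq5$, then Lemma \ref{lemm:allclasses} provides an $i\in S$ with $i\equiv\beta\pmod\ell$. Proposition \ref{prop:transfer} now gives $\ell\mid p_k(0)=1$, which is absurd. Since $t_k(0)=t_k(1)=1$, the only remaining possibility is $\ell=3$ and $\beta=2$. By Theorem \ref{thm:small}(a), $k$ is a power of $3$. If $k\geq9$, then $t_k(8)$ is the number of all plane partitions of $8$, namely $160$, and this is prime to $3$. Hence $k=3$, and we obtain the last congruence in \eqref{eq:CG}.
\end{proof}

\section{Further remarks and open questions}
\label{sec:questions}

\subsection{Powers of two}
Let $k=2^a$. By Proposition \ref{prop:transfer}, Theorem \ref{thm:criterion} and \eqref{eq:simzero}, the analog of Subbarao's conjecture holds for $t_k$ if the exponents of $D_k$ modulo $2$ meet every class modulo $k$. If they miss a class, then $t_k$ is even on that class, because $\sum p_k(n)q^n$ is a series in $q^k$ modulo $2$. No class is missed for $k=1,2$. The class $3$ is missed for $k=4$, and the classes $5,6,7$ are missed for $k=8$ (cf. \cite{Ga67,MSS16}). Our method does not treat all larger powers at once.

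\begin{oq}
Are $k=4$ and $k=8$ the only values for which $t_k$ has a congruence modulo $2$?
\end{oq}

\subsection{Unrestricted plane partitions}
The number $t_\infty(n)$ of all plane partitions of $n$ equals $t_k(n)$ for $k\geq n$. For a fixed prime $\ell$, Theorem \ref{thm:small} excludes congruences for every large $k$ prime to $\ell$. It does not bound the first nonzero value in a progression uniformly in $k$, so it does not pass to the limit.

\begin{oq}
Is it true that $t_\infty$ has no congruence modulo any prime?
\end{oq}

\end{document}
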